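\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coh}{coh}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
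\newcommand{\fe}{\mathfrak e}
\newcommand{\fObj}{\mathfrak{Obj}}
\newcommand{\fExact}{\mathfrak{Exact}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\io}{\iota}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\bsi}{\boldsymbol\sigma}
\newcommand{\pr}{\preceq}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Moduli stacks of configurations in abelian categories.\\
A direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be an abelian category and $(I,\pr)$ a finite poset. Joyce
proved that if objects and short exact sequences in $\A$ have
well-behaved moduli stacks, then $(I,\pr)$-{\it configurations} in
$\A$ form an {\it Artin stack} locally of finite type, and various
forgetful 1-morphisms are {\it representable} or {\it of finite type}.

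We give a short proof. A configuration is a finite list of short
exact sequences whose arrows satisfy finitely many equations, and
each equation is a {\it closed condition} because the stack of
objects has separated diagonal. No structure theory of configurations
is needed. We also check the hypotheses for coherent sheaves on a
projective scheme and for representations of quivers.
\end{abstract}

\section{Introduction}
\label{s1}

{\it Configurations} were introduced by Joyce \cite{Joyc} to record a
system of subobjects of an object in an abelian category $\A$,
together with all the resulting subquotients. The shape of the system
is a finite poset $(I,\pr)$, and total orders give filtrations. The
main theorem of \cite{Joyc} is stated there in two parts, Theorems
8.2 and 8.4. It says that under suitable assumptions on $\A$ the
moduli stack $\fM(I,\pr)_\A$ of configurations is {\it algebraic} and
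{\it locally of finite type}, and that certain natural 1-morphisms
from it are {\it representable} or {\it of finite type}. We shall
reprove both parts in the same generality.

The proof in \cite{Joyc} builds $\fM(I,\pr)_\A$ as an iterated fibre
product, first lengthening a total order one point at a time, and
then deleting relations one at a time. To identify each fibre product
one must {\it construct} a configuration from partial data. This is
done by the substitution theorem \cite[Th.s 5.5, 7.10]{Joyc}, which
rests on a correspondence between configurations and lattices of
subobjects \cite[Th.s 4.2, 4.5]{Joyc}. Both need long diagram chases.

We avoid them by keeping {\it all} the data of a configuration,
redundant or not. The objects and short exact sequences are
parametrized by a single fibre product. The remaining axioms are
equations $f=g$ between morphisms $X\to Y$, and such an equation says
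that the automorphism
$\bigl(\begin{smallmatrix}1&0\\f-g&1\end{smallmatrix}\bigr)$ of
$X\oplus Y$ is the identity. Thus $\fM(I,\pr)_\A$ is a {\it closed
substack} of the fibre product. The finite type assertions then
reduce to two facts: each object of a configuration is a quotient of
a subobject of the largest one, and an iterated extension of the
smallest ones. The structure theorems of \cite[\S4--\S6]{Joyc} have
other uses, and we neither use nor reprove them.

Section \ref{s2} recalls configurations and some standard facts on
stacks, and \S\ref{s3} defines the moduli stacks and states the
hypotheses. The proof of the main theorem is \S\ref{s4}. Sections
\ref{s5} and \ref{s6} verify the hypotheses for coherent sheaves and
for representations of quivers and algebras. For {\it nilpotent}
representations the definition of a family in \cite{Joyc} needs a
small correction, explained at the end of \S\ref{s6}.

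Here is how this relates to other work. For total orders and coherent
sheaves, Bridgeland \cite[Lem.s 4.1, 4.2]{Brid} gives a short
treatment using relative Quot-schemes and regularity, and the
argument of \S\ref{s5} is his. Writing a stack of diagrams as a
finite limit of stacks of objects and arrows is a familiar method;
see Azam and Rayan \cite[\S4]{AzRa} for diagrams of vector bundles.
In the abstract settings of Behrend and Ronagh \cite[\S1.2]{BeRo} and
Bu \cite[App.~B]{Bu}, representability of spaces of morphisms is
built into the definitions. It is not among the assumptions of
\cite{Joyc}, and the matrix above, a standard device of linear
algebra, lets us do without it. The language of {\it bounded sets} is
borrowed from Grothendieck \cite{Grot1}.

\section{Background material}
\label{s2}

References for this section are Quillen \cite[\S2]{Quil} for exact
categories, Joyce \cite[\S4]{Joyc} for configurations, and Laumon and
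Moret-Bailly \cite{LaMo} for stacks.

\subsection{Configurations in exact categories}
\label{s21}

We need very little about exact categories. They are additive, as are
exact functors between them. The first arrow of a short exact
sequence is a monomorphism and the second an epimorphism, and a
sequence isomorphic to an exact one is exact.

\begin{dfn} Let $(I,\pr)$ be a finite poset. A subset $K\subseteq I$
is an {\it f-set} if $h\pr i\pr j$ and $h,j\in K$ imply $i\in K$.
Write $\cF$ for the set of f-sets, and put
\begin{align*}
\cG&=\{(J,K):K\in\cF,\ \text{$J\subseteq K$ is downward closed in $K$}\},\\
\cH&=\{(K,L):K\in\cF,\ \text{$L\subseteq K$ is upward closed in $K$}\}.
\end{align*}
Such $J,L$ are f-sets, and $(J,K)\mapsto(K,K\sm J)$ is a {\it
bijection} $\cG\to\cH$.

A {\it preconfiguration} $(\si,\io,\pi)$ in an exact category
consists of an object $\si(J)$ for each $J\in\cF$, and a short exact
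sequence
\begin{equation}
0\longrightarrow\si(J)\xrightarrow{\ \io(J,K)\ }\si(K)
\xrightarrow{\ \pi(K,K\sm J)\ }\si(K\sm J)\longrightarrow0
\label{eq1}
\end{equation}
for each $(J,K)\in\cG$. By the bijection, this specifies exactly one
morphism $\pi(K,L)$ for each $(K,L)\in\cH$. It is an $(I,\pr)$-{\it
configuration} if
\begin{equation}
\begin{aligned}
\id_{\si(\emptyset)}&=0,\\
\io(J,J)=\pi(J,J)&=\id_{\si(J)},&& J\in\cF,\\
\io(K,L)\circ\io(J,K)&=\io(J,L),&&(J,K),(K,L)\in\cG,\\
\pi(K,L)\circ\pi(J,K)&=\pi(J,L),&&(J,K),(K,L)\in\cH,\\
\pi(K,L)\circ\io(J,K)&=\io(J\cap L,L)\circ\pi(J,J\cap L),
&&(J,K)\in\cG,\ (K,L)\in\cH.
\end{aligned}
\label{eq2}
\end{equation}
An {\it isomorphism} of (pre)configurations is a collection of
isomorphisms $\theta(J):\si(J)\to\si'(J)$ commuting with all the
$\io$ and $\pi$.
\label{def21}
\end{dfn}

This is \cite[Def.~4.1]{Joyc}, with the axioms sorted into exactness
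conditions and equations. The first equation of \eqref{eq2} says
that $\si(\emptyset)$ is a zero object.

\subsection{Algebraic $\K$-stacks and bounded sets}
\label{s22}

Let $\K$ be an algebraically closed field. Stacks are taken over
$\K$-schemes with the \'etale topology. As in \cite{Joyc,LaMo}, a
stack is {\it algebraic} if it has a smooth atlas and its diagonal is
representable, quasicompact and {\it separated}. Representable means
representable by algebraic spaces. For brevity, an {\it lft stack} is
an algebraic $\K$-stack locally of finite type. We use the following
standard facts.
\begin{itemize}
\item[(S1)] Fibre products and disjoint unions of lft stacks are lft
stacks. A stack which is representable and locally of finite type
over an lft stack, for instance a closed substack, is an lft stack
\cite[\S4]{LaMo}.
\item[(S2)] A 1-morphism of lft stacks is of finite type if and only
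if preimages of quasicompact open substacks are quasicompact. This
property holds for closed immersions, and is preserved by
composition, base change and finite products. A quasicompact lft
stack is noetherian, and a nonempty lft stack has a $\K$-point
\cite[\S4--\S5]{LaMo}.
\item[(S3)] A 1-morphism of algebraic stacks is representable if and
only if it is injective on the automorphism group of every object
over every scheme \cite[\S8.1]{LaMo}.
\end{itemize}

\begin{dfn} For an lft stack $\fX$, write $\fX(\K)$ for the set of
isomorphism classes of $\K$-points. Call $S\subseteq\fX(\K)$ {\it
bounded} if $S\subseteq\fV(\K)$ for some quasicompact open substack
$\fV\subseteq\fX$.
\label{def22}
\end{dfn}

Subsets, finite unions and finite products of bounded sets are
bounded. So are their images under 1-morphisms, by quasicompactness.

\begin{lem} Let $\phi:\fX\to\fY$ and $\psi:\fY\to\fZ$ be
$1$-morphisms of lft stacks.
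\begin{itemize}
\item[\rm(a)] $\phi$ is of finite type if and only if every
$S\subseteq\fX(\K)$ with $\phi(S)$ bounded is itself bounded.
\item[\rm(b)] If $\psi\circ\phi$ is of finite type, or representable,
then so is $\phi$.
\end{itemize}
\label{lem23}
\end{lem}

\begin{proof} In (a), `only if' is immediate from (S2). Conversely,
let $\fV\subseteq\fY$ be quasicompact and open. By hypothesis all
$\K$-points of $\phi^{-1}(\fV)$ lie in a quasicompact open
$\fW\subseteq\fX$. Then $\phi^{-1}(\fV)\sm\fW$ has no $\K$-points and
is empty. So $\phi^{-1}(\fV)$ is open in the noetherian stack $\fW$,
and is quasicompact. For (b), if $\phi(S)$ is bounded then so is
$\psi(\phi(S))$, and an automorphism killed by $\phi$ is killed by
$\psi\circ\phi$. Now apply (a) and (S3).
\end{proof}

\section{The moduli stacks and their 1-morphisms}
\label{s3}

We first describe the families in $\A$, and what is assumed about
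them.

\begin{dfn} Let $\A$ be an abelian category and $K(\A)$ a quotient of
its Grothendieck group. Let $\fF_\A$ be a {\it stack in exact
categories} with $\fF_\A(\Spec\K)=\A$. That is, each $\K$-scheme $U$
has an exact category $\fF_\A(U)$ of {\it families over} $U$, each
$t:T\to U$ gives an exact pullback functor $t^*$, objects and
morphisms satisfy \'etale descent, and exactness can be tested on an
\'etale cover.

The groupoids of objects and of short exact sequences in $\fF_\A(U)$
define stacks $\fObj_\A$ and $\fExact_\A$. Write
$\fb,\fm,\fe:\fExact_\A\to\fObj_\A$ for the 1-morphisms taking
$0\to X\to Y\to Z\to0$ to $X,Y,Z$ respectively.
\label{def31}
\end{dfn}

\begin{ass} The data $\A,K(\A),\fF_\A$ satisfy the following.
\begin{itemize}
\item[(i)] Classes in $K(\A)$ are locally constant in families, so
that $\fObj_\A$ is the disjoint union of the open and closed
substacks $\fObj_\A^\al$ of objects of class $\al$. We write
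$\fExact_\A^{\al,\be,\ga}$ for the preimage of
$\fObj_\A^\al\times\fObj_\A^\be\times\fObj_\A^\ga$ under
$\fb\times\fm\times\fe$.
\item[(ii)] $\fObj_\A$ and $\fExact_\A$ are lft stacks.
\item[(iii)] Whenever $\be=\al+\ga$, both of the following are of
finite type:
\[
\fm:\fExact_\A^{\al,\be,\ga}\to\fObj_\A^\be,\qquad
\fb\times\fe:\fExact_\A^{\al,\be,\ga}\to\fObj_\A^\al\times\fObj_\A^\ga.
\]
\end{itemize}
\label{ass32}
\end{ass}

Definition \ref{def31} and Assumption \ref{ass32} are
\cite[Ass.s 7.1, 8.1]{Joyc} with the clauses we do not need left out,
such as finite-dimensionality of Hom and Ext groups. In \cite{Joyc}
part (ii) is imposed one class at a time, which is the same by (S1).
Note that $\fb\times\fe$ is of finite type on the {\it whole} of
$\fExact_\A$, since by additivity of classes the preimage of
$\fObj_\A^\al\times\fObj_\A^\ga$ is $\fExact_\A^{\al,\al+\ga,\ga}$.

Next we recall the moduli problems and 1-morphisms of
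\cite[\S7.2--\S7.3]{Joyc}.

\begin{dfn} For a finite poset $(I,\pr)$, let $\fM(I,\pr)_\A(U)$ be
the groupoid of $(I,\pr)$-configurations in $\fF_\A(U)$. Exact
functors preserve configurations, so these groupoids have pullback
functors. For $J\in\cF$ define $\bsi(J):\fM(I,\pr)_\A\to\fObj_\A$ by
$(\si,\io,\pi)\mapsto\si(J)$. Given $\ka:I\to K(\A)$, put
$\ka(J)=\sum_{j\in J}\ka(j)$, and let $\fM(I,\pr,\ka)_\A$ be the open
and closed part of $\fM(I,\pr)_\A$ on which $\bsi(J)$ maps to
$\fObj_\A^{\ka(J)}$ for all $J\in\cF$.

Let $\phi:(I,\pr)\to(I',\tl)$ be an order-preserving surjection of
finite posets. Taking preimages under $\phi$ preserves f-sets, the
sets of pairs $\cG,\cH$, intersections and differences. So composing
$\si,\io,\pi$ with $\phi^{-1}$ defines the {\it quotient
configuration} 1-morphism
\[
Q(I,\pr,I',\tl,\phi):\fM(I,\pr)_\A\longrightarrow\fM(I',\tl)_\A,
\]
which we abbreviate to $Q_\phi$. It maps $\fM(I,\pr,\ka)_\A$ to
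$\fM(I',\tl,\mu)_\A$, where $\mu(k)=\ka(\phi^{-1}(k))$.
\label{def33}
\end{dfn}

\section{Algebraicity and finiteness}
\label{s4}

Assumption \ref{ass32} is in force throughout this section.

\subsection{The axioms of a configuration are closed conditions}
\label{s41}

The separated diagonal of $\fObj_\A$ concerns only isomorphisms. By
additivity, it controls all morphisms.

\begin{lem} Let $f,g:X\to Y$ be morphisms in $\fF_\A(U)$. Then there
is a closed subscheme $Z\subseteq U$ such that $t:T\to U$ factors
through $Z$ if and only if $t^*f=t^*g$.
\label{lem41}
\end{lem}

\begin{proof} The automorphism functor of $X\oplus Y$ is a base
change of the diagonal of $\fObj_\A$, so it is an algebraic space
separated over $U$. Hence the equalizer $Z$ of its two sections
\[
\begin{pmatrix}\id_X&0\\f-g&\id_Y\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\id_X&0\\0&\id_Y\end{pmatrix}
\]
is a closed subscheme of $U$. As $t^*$ is additive, these sections
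agree over $T$ exactly when $t^*f=t^*g$.
\end{proof}

We can now prove \cite[Th.~8.2]{Joyc}, with a supplement for use in
\S\ref{s42}.

\begin{thm} $\fM(I,\pr)_\A$ and $\fM(I,\pr,\ka)_\A$ are algebraic
$\K$-stacks, locally of finite type. Moreover,
$\prod_{J\in\cF}\bsi(J):\fM(I,\pr)_\A\to\prod_{J\in\cF}\fObj_\A$ is
of finite type.
\label{thm42}
\end{thm}

\begin{proof} Define $\fN$ by the Cartesian square
\[
\xymatrix@C=45pt{
\fN \ar[r] \ar[d] &
\prod_{(J,K)\in\cG}\fExact_\A \ar[d]^{\prod(\fb\times\fm\times\fe)}\\
\prod_{J\in\cF}\fObj_\A \ar[r] & \prod_{(J,K)\in\cG}(\fObj_\A)^3,}
\]
where the bottom arrow sends $(\si(J))_{J\in\cF}$ to
$\bigl(\si(J),\si(K),\si(K\sm J)\bigr)_{(J,K)\in\cG}$. The products
are finite, so $\fN$ is an lft stack by (S1).

An object of $\fN(U)$ consists of objects $\si(J)$ in $\fF_\A(U)$
and, for each $(J,K)\in\cG$, a short exact sequence with isomorphisms
of its terms to $\si(J)$, $\si(K)$ and $\si(K\sm J)$. Transporting
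the arrows along these isomorphisms gives an equivalence of $\fN(U)$
with the groupoid of {\it preconfigurations} in $\fF_\A(U)$,
compatible with pullback.

Given a preconfiguration over $U$, apply Lemma \ref{lem41} to each of
the finitely many equations \eqref{eq2}, and intersect the resulting
closed subschemes of $U$. A morphism $T\to U$ factors through the
intersection if and only if the pullback to $T$ is a configuration.
Thus $\fM(I,\pr)_\A$ is a {\it closed substack} of $\fN$. By (S1) it
is an lft stack, and so is its open and closed substack
$\fM(I,\pr,\ka)_\A$.

Since $\fb\times\fe$ is of finite type, so is $\fb\times\fm\times\fe$
by Lemma \ref{lem23}(b). Therefore both vertical arrows of the square
are of finite type. Composing the left one with the closed immersion
$\fM(I,\pr)_\A\to\fN$ gives the last part.
\end{proof}

\subsection{Properties of the forgetful 1-morphisms}
\label{s42}

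The next theorem contains all the assertions of
\cite[Th.~8.4]{Joyc}. The 1-morphisms written $Q(I,\pr,\tl)$ there
are the $Q_\phi$ with $\phi=\id_I$.

\begin{thm} In the situation of Definition \ref{def33}:
\begin{itemize}
\item[\rm(a)] $\bsi(I):\fM(I,\pr)_\A\to\fObj_\A$ is representable,
and its restriction $\fM(I,\pr,\ka)_\A\to\fObj_\A^{\ka(I)}$ is
representable and of finite type.
\item[\rm(b)] $\prod_{i\in I}\bsi(\{i\}):\fM(I,\pr)_\A\to
\prod_{i\in I}\fObj_\A$ is of finite type, as is its restriction
$\fM(I,\pr,\ka)_\A\to\prod_{i\in I}\fObj_\A^{\ka(i)}$.
\item[\rm(c)] $Q_\phi:\fM(I,\pr)_\A\to\fM(I',\tl)_\A$ is
representable, and is of finite type if $\phi$ is bijective. For any
$\phi$, its restriction $\fM(I,\pr,\ka)_\A\to\fM(I',\tl,\mu)_\A$ is
representable and of finite type.
\end{itemize}
\label{thm43}
\end{thm}

\begin{proof} We test for finite type by Lemma \ref{lem23}(a). Let
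$S\subseteq\fM(I,\pr)_\A(\K)$, and write $S_J=\bsi(J)(S)$. By Theorem
\ref{thm42}, {\it $S$ is bounded if every $S_J$ is}. For
$(J,K)\in\cG$ we have two rules:
\begin{itemize}
\item[(R1)] If $S\subseteq\fM(I,\pr,\ka)_\A(\K)$ and $S_K$ is
bounded, then $S_J$ and $S_{K\sm J}$ are bounded.
\item[(R2)] If $S_J$ and $S_{K\sm J}$ are bounded, then $S_K$ is
bounded.
\end{itemize}
Indeed, in either case the sequences \eqref{eq1} coming from $S$ form
a bounded subset of $\fExact_\A(\K)$. In (R1) this is because $\fm$
is of finite type on $\fExact_\A^{\ka(J),\ka(K),\ka(K\sm J)}$, and in
(R2) because $\fb\times\fe$ is of finite type. The images of this
subset under $\fb,\fm,\fe$ are $S_J,S_K,S_{K\sm J}$, so all three
are bounded.

(a) For $J\in\cF$ put $D=\{i\in I:i\pr j$ for some $j\in J\}$. Then
$(D,I)\in\cG$, and $(D,J)\in\cH$ as $J$ is an f-set. If
$S\subseteq\fM(I,\pr,\ka)_\A(\K)$ and $S_I$ is bounded, then (R1) for
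$(D,I)$ and $(D\sm J,D)$ shows in turn that $S_D$ and $S_J$ are
bounded. Hence $S$ is bounded, which proves the finite type claim.

Now let $\theta$ be an automorphism of a configuration over a scheme
$U$, with $\theta(I)=\id$. Then $\theta(D)=\id$ as $\io(D,I)$ is a
monomorphism, and so $\theta(J)=\id$ as $\pi(D,J)$ is an epimorphism.
Thus $\theta=\id$, and (S3) gives representability.

(b) Suppose each $S_{\{i\}}$ is bounded. So is $S_\emptyset$, which
has at most one point. If $K\in\cF$ is nonempty and $k$ is minimal in
$K$, then $(\{k\},K)\in\cG$. So $S_K$ is bounded for all $K$, by (R2)
and induction on $|K|$. Hence $S$ is bounded.

(c) We have $\bsi(I')\circ Q_\phi=\bsi(I)$. If $\phi$ is bijective,
also $\bsi(\{\phi(i)\})\circ Q_\phi=\bsi(\{i\})$ for all $i\in I$. So
(c) follows from (a), (b) and Lemma \ref{lem23}(b).
\end{proof}

In particular, the fibre $\fM(X,I,\pr,\ka)_\A$ of
$\bsi(I):\fM(I,\pr,\ka)_\A\to\fObj_\A^{\ka(I)}$ over an object $X$ is
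an algebraic $\K$-space of finite type, as in \cite[\S8.3]{Joyc}.

\section{Coherent sheaves}
\label{s5}

We now check Assumption \ref{ass32} in the examples of
\cite[\S9]{Joyc}. Configurations play no further part.

\begin{ex} Let $P$ be a projective $\K$-scheme with a very ample line
bundle, and $\A=\coh(P)$. Let $\fF_\A(U)$ consist of the finitely
presented quasicoherent sheaves on $P\times U$ which are flat over
$U$. This category is closed under extensions, and pullbacks are
exact by flatness. Faithfully flat descent \cite[Exp.~VIII]{Grot2}
makes $\fF_\A$ a stack in exact categories. Let $K(\A)$ be any
quotient of $K_0(\A)$ in which classes are locally constant in flat
families and determine Hilbert polynomials. This covers both choices
in \cite[Ex.s 9.1, 9.2]{Joyc}: the Chern character for $P$ smooth,
and the Hilbert polynomial itself.
\label{ex51}
\end{ex}

We quote three classical results on sheaves.
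\begin{itemize}
\item[(C1)] $\fObj_{\coh(P)}$ is an lft stack
\cite[Th.~4.6.2.1]{LaMo}.
\item[(C2)] Let $U$ be a $\K$-scheme of finite type, $Y$ a coherent
sheaf on $P\times U$, and $p$ a polynomial. The functor taking
$T\to U$ to the set of finitely presented $T$-flat quotients of $Y_T$
with Hilbert polynomial $p$ is represented by a projective $U$-scheme
$\Quot(Y,p)$ \cite[\S3]{Grot1}.
\item[(C3)] A set of coherent sheaves on $P$ is bounded if and only
if it has finitely many Hilbert polynomials and, for some $n$, all
its members $X$ are $n$-{\it regular}, that is, $H^i(P,X(n-i))=0$ for
$i>0$ \cite[Lem.~1.7.6]{HuLe}.
\end{itemize}
In \cite{HuLe} a set is called bounded if its members occur as fibres
of one coherent sheaf over a base of finite type. By generic flatness
this agrees with Definition \ref{def22}. The following proof is that
of Bridgeland \cite[Lem.s 4.1, 4.2]{Brid}.

\begin{thm} Assumption \ref{ass32} holds in Example \ref{ex51}, and
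hence so do Theorems \ref{thm42} and \ref{thm43}.
\label{thm52}
\end{thm}

\begin{proof} Part (i) holds by the choice of $K(\A)$. Let
$U\to\fObj_\A$ classify a family $Y$, with $U$ of finite type. A
short exact sequence with middle term $Y_T$ is determined up to
unique isomorphism by its quotient. Every quotient as in (C2) occurs,
since its kernel is the pullback of the universal kernel, which is
coherent and flat. Therefore
\[
U\times_{\fObj_\A,\fm}\fExact_\A\cong\textstyle\coprod_p\Quot(Y,p).
\]
By (C1), any 1-morphism from an affine scheme to $\fObj_\A$ factors
through such a $U$. So $\fm$ is representable and locally of finite
type, and (S1) gives (ii). Fixing $\al,\be,\ga$ selects an open and
closed subscheme of a single $\Quot(Y,p)$, so $\fm$ is of finite type
on $\fExact_\A^{\al,\be,\ga}$.

Suppose $S\subseteq\fExact_\A^{\al,\be,\ga}(\K)$ with $\fb(S)$ and
$\fe(S)$ bounded. By (C3), the sheaves in $\fb(S)\cup\fe(S)$ are all
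$n$-regular for some $n$. The long exact cohomology sequence shows
that those in $\fm(S)$ are $n$-regular too. They have class $\be$, so
$\fm(S)$ is bounded by (C3). As $\fm$ is of finite type, $S$ is
bounded. Thus $\fb\times\fe$ is of finite type by Lemma
\ref{lem23}(a), completing (iii).
\end{proof}

\section{Quivers and algebras}
\label{s6}

The five examples of \cite[\S10]{Joyc} can be grouped into two.

\begin{ex} Let $R$ be the path algebra of a finite quiver, or its
quotient by an ideal of relations, or a finite-dimensional
$\K$-algebra. In the first two cases let $e_v$ be the vertex
idempotents, and in the third choose one primitive idempotent $e_v$
for each simple module. Let $\A$ be the category of
finite-dimensional left $R$-modules, and $K(\A)$ the group of
dimension vectors, with $[X]=(\dim e_vX)_v$. Then $[X]$ determines
$\dim X$. Let $\fF_\A(U)$ be the exact category of vector bundles on
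$U$ with an $\mathcal O_U$-linear action of the $\K$-algebra $R$.
Descent for vector bundles makes $\fF_\A$ a stack in exact
categories.
\label{ex61}
\end{ex}

\begin{ex} In the first two cases of Example \ref{ex61}, let
$N\subset R$ be the ideal generated by the arrows. Take $\A$ to be
the category of {\it nilpotent} modules, those killed by a power of
$N$, with $K(\A)$ as before. A nilpotent $X$ is killed by
$N^{\dim X}$, as the submodules $N^kX$ decrease strictly until they
vanish. Let $\fF_\A(U)$ consist of the families $X$ of Example
\ref{ex61} such that, for all $d$, we have $N^dX=0$ on the open
subscheme where $X$ has rank $d$. This condition is \'etale local and
preserved by pullbacks and extensions, so $\fF_\A$ is again a stack
in exact categories.
\label{ex62}
\end{ex}

\begin{thm} Assumption \ref{ass32} holds in Examples \ref{ex61} and
\ref{ex62}, and hence so do Theorems \ref{thm42} and \ref{thm43}.
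Moreover $\fObj_\A^\al$, $\fExact_\A^{\al,\be,\ga}$ and
$\fM(I,\pr,\ka)_\A$ are of finite type over $\K$.
\label{thm63}
\end{thm}

\begin{proof} For a family $X$, each $e_vX$ is a direct summand of a
vector bundle and has locally constant rank. This gives (i).

Consider Example \ref{ex61}. As $R$ is finitely generated, the
$R$-module structures on $\K^d$ form an affine scheme $V_d$ of finite
type. Passing to frame bundles identifies the rank $d$ part of
$\fObj_\A$ with $[V_d/\GL_d]$, the usual presentation (compare King
\cite{King}). So $\fObj_\A$ is an lft stack and each $\fObj_\A^\al$
is of finite type. The fibre of $\fm$ over a family $Y$ parametrizes
subbundles $X\subseteq Y$ for which each generator of $R$ induces the
zero map $X\to Y/X$. It is a closed subscheme of the disjoint union
of the Grassmann bundles of $Y$. Thus $\fm$ is representable and of
finite type, so $\fExact_\A$ is an lft stack and each
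$\fExact_\A^{\al,\be,\ga}$ is of finite type.

The same conclusions hold in Example \ref{ex62}, whose stacks are
closed substacks of these. This proves (ii). Part (iii) follows from
Lemma \ref{lem23}(a), as every subset of
$\fExact_\A^{\al,\be,\ga}(\K)$ is bounded. Lastly,
$\fM(I,\pr,\ka)_\A$ is of finite type over $\fObj_\A^{\ka(I)}$ by
Theorem \ref{thm43}(a), and so over $\K$.
\end{proof}

Example \ref{ex62} differs slightly from
\cite[Ex.s 10.6, 10.8]{Joyc}, where a family need only be killed
locally by {\it some} power of $N$. The proof of
\cite[Th.~10.11]{Joyc} treats the two conditions as equivalent. They
are so over reduced schemes, but not in general, and with the weaker
one $\fObj_\A$ need not be an lft stack.

To see this, take the quiver with one vertex and one loop. With the
weaker condition, a family of class 1 is a line bundle together with
a locally nilpotent function $a$, and $\fObj_\A^1$ has one
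$\K$-point. Were it an lft stack, there would be a smooth 1-morphism
$V\to\fObj_\A^1$ with $V$ nonempty, affine and of finite type. Then
$a^n=0$ on $V$ for some $n\geqslant1$. By smoothness, the family
$a=t$ over $\Spec\K[t]/(t^{n+1})$ would lift to $V$, giving $t^n=0$,
which is false. The weaker condition describes the {\it formal
completion} along the nilpotent locus, a useful object in its own
right; compare \cite[Def.~4.1]{SSS}. The stack of objects in Example
\ref{ex62} is the one which the proof in \cite{Joyc} shows to be
algebraic.

\end{document}
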